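\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defini}[theo]{Definition}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{hypo}[theo]{Hypothesis}

\newcommand{\Bb}{\mathcal B}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Tt}{\mathcal T}
\newcommand{\RM}{\mathbb R}
\newcommand{\QM}{\mathbb Q}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\av}{\mathbf a}

\title{H\"older orbit equivalence\\ between tilings and Bratteli diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giordano, Matui, Putnam and Skau proved that the translation relation on the transversal of a repetitive aperiodic tiling is orbit equivalent to the tail relation of a Bratteli diagram. We study how regular the equivalence can be.
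If the repetitivity function is polynomially bounded, it can be chosen bi-H\"older, and the translation classes are the orbits of a single bi-H\"older homeomorphism.
For substitution tilings, in any dimensions, the frequency module is a complete invariant of bi-H\"older orbit equivalence.
In general no such equivalence is given by a finite automaton: this would force powers of the two substitutions to have the same zeta function.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

\subparagraph{Tilings}
Let $\Xi$ be the canonical transversal of a repetitive aperiodic tiling of $\RM^d$ with finite local complexity. It carries the equivalence relation
\[
(T,T')\in\Rr_\Xi \quad\iff\quad T' \text{ is a translate of } T .
\]
It also carries a metric, in which two tilings are $1/r$-close if they agree up to distance $r$ from the origin. A map between two transversals is H\"older exactly when each $r$-patch of the output can be read from the $r^C$-patch of the input, for a fixed $C$.

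\subparagraph{Bratteli diagrams}
A hierarchy of supertiles identifies $\Xi$ with the path space of a Bratteli diagram. The tail relation $\Tt$ of the diagram is smaller than $\Rr_\Xi$: it misses pairs of tiles which never fall into a common supertile. One may try to remove this defect by a change of coordinates on $\Xi$. This raises two questions.
\begin{itemize}
\item Can $\Rr_\Xi$ be turned into tail equivalence by a homeomorphism with a good modulus of continuity?
\item For substitution tilings, can a finite automaton do it?
\end{itemize}

\subsection{Previous work}

Bellissard, Julien and Savinien \cite{BJS} recover $\Rr_\Xi$ by enriching the diagram. For substitution tilings, Julien and Savinien \cite{JS} do so with finite combinatorial data: the diagrams of the substitutions induced on faces, assembled into a multi-diagram. Their paper is the starting point of this one.

In another direction, minimal homeomorphisms of the Cantor set and minimal tail relations are classified up to orbit equivalence in \cite{GPS95}; see also \cite{Put}. Matui \cite{Mat06} showed that a class of planar substitution tilings falls under this classification, and \cite{GMPS10} covers all repetitive aperiodic tilings with finite local complexity. These proofs rest on absorption theorems \cite{GPS04,GMPS08,Mat08}. They involve repeated telescoping of diagrams, and they state no modulus of continuity for the resulting homeomorphism. We do not know of such a bound in the literature.

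Continuous \emph{embeddings} of orbit relations into tail equivalence are constructed in \cite{GJ,CJMST,KJ}.

\subsection{Present work}

A tiling is \emph{polynomially repetitive} if each of its $r$-patches occurs in every ball of radius $r^\kappa$, for a fixed $\kappa$. Examples are the primitive substitution tilings, the linearly repetitive tilings, and the products of Sturmian tilings with Diophantine slopes. The \emph{frequency module} of a substitution tiling is the subgroup of $\RM$ generated by the measures of the clopen subsets of $\Xi$, for the invariant probability measure. We prove the following (Theorems \ref{thm-general}, \ref{thm-class}, \ref{thm-automata} and Corollary \ref{cor-fibo}).

\medskip
\noindent{\bf Theorem A.} {\em For an aperiodic polynomially repetitive tiling with finite local complexity, $\Rr_\Xi$ is bi-H\"older orbit equivalent to the tail relation of a Bratteli diagram. Moreover there is a bi-H\"older homeomorphism of $\Xi$ whose orbits are exactly the classes of $\Rr_\Xi$.}

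\medskip
\noindent{\bf Theorem B.} {\em For a substitution tiling, $\Rr_\Xi$ is bi-H\"older orbit equivalent to the tail relation of the usual diagram of the substitution. Two substitution tilings, possibly of different dimensions, are bi-H\"older orbit equivalent if and only if they have the same frequency module.}

\medskip
\noindent{\bf Theorem C.} {\em If a finite automaton defines an orbit equivalence between two substitution tilings, then suitable powers of the two substitutions have the same zeta function. In every dimension there is a substitution tiling for which no finite automaton defines an orbit equivalence with the tail relation of a stationary diagram.}

\medskip
So the extra structure in the multi-diagram of \cite{JS} can always be removed by a bi-H\"older change of coordinates, but not always by a finite-state one. Here, as usual in orbit equivalence, the relations are compared as sets of pairs. Their \'etale topologies are not preserved.

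The main tool is a quantitative absorption theorem (Theorem \ref{thm-absorb}). Its outline comes from \cite{GPS04,Mat08}: insert infinitely many copies of the singular set, split the tail relation along them, and extend a shift of the copies. To keep the bounds, we absorb all border strata at once, we give each singular cylinder a vertex of its own, and we obtain the extension as a product of two explicit involutions. None of the earlier absorption or classification theorems is used.

\subsection{Perspectives}

Three questions are not settled here. We do not know when ``bi-H\"older'' can be improved to ``bi-Lipschitz''. We do not know whether the frequency module and the zeta function are the only obstructions to a finite-state equivalence. Finally, Skau's conjecture asserts that every free minimal Cantor action of a countable amenable group is orbit equivalent to a $\ZM$-action. Our method does not reach it, because Proposition \ref{prop-code} needs a number of colours which does not grow with the scale.

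\section{Tilings and diagrams}

An \emph{orbit equivalence} between two equivalence relations is a homeomorphism of the underlying spaces which carries one onto the other. We write $\Rr|_Z$ for a restriction, and $\Rr\vee\Rr'$ for the equivalence relation generated by $\Rr$ and $\Rr'$.

\subsection{Tilings}

Tiles are compact, are the closures of their interiors, and have an interior \emph{puncture} chosen equivariantly under translations. All tilings have finite local complexity. We rescale so that tiles have diameter at most $1/2$.

Let $\Omega$ be the hull of a tiling, and $\Xi\subset\Omega$ the set of tilings with a puncture at $0$. We always assume \emph{aperiodicity}: no element of $\Omega$ has a non-zero period. The \emph{$r$-patch} at a puncture $p$ is the set of tiles meeting the closed ball $B(p,r)$, translated by $-p$. The distance between $T,T'\in\Xi$ is the infimum of $1$ and of the numbers $1/r$ such that their $r$-patches at $0$ agree.

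\begin{defini}
The tiling is \emph{polynomially repetitive} if there is $\kappa\ge1$ such that, for all $r\ge2$ and $T\in\Omega$, each $r$-patch occurring in $\Omega$ occurs at a puncture of $T$ in every ball of radius $r^\kappa$.
\end{defini}

The number of $r$-patches is then bounded by a power of $r$.

\subsection{Bratteli diagrams}

A Bratteli diagram $\Bb$ has finite vertex sets $V_n$, where $V_0$ is a single root, and finite sets $E_n$ of edges from $V_{n-1}$ to $V_n$. We write $E(u,v)$ for the set of edges from $u$ to $v$. The space of infinite rooted paths $x=(x_1,x_2,\dots)$ is $X$, and $x[n]=(x_1,\dots,x_n)$. The tail relation $\Tt$ relates $x$ and $y$ when $x_n=y_n$ for all large $n$. For $Z\subset X$ we put $Z_n=\{z[n]:z\in Z\}$, and $Z_n(v)$ is the set of elements of $Z_n$ which end at $v$.

For an integer $q\ge2$, the \emph{$q$-metric} on a product of finite sets is $\exp(-q^n)$, where $n$ is the length of the longest common initial segment.

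\begin{defini}
A map $f$ between closed subsets of products of finite sets has \emph{delay} $D$ if $x[n+D]$ determines $f(x)[n]$ for all $x$ and $n$. An injective map is \emph{controlled} if it has finite delay, and so does its inverse on the image.
\end{defini}

Controlled maps are bi-H\"older for the $q$-metrics.

A diagram is \emph{stationary} if all $V_n$, $n\ge1$, are the same set, each vertex of $V_1$ is joined to the root, and all $E_n$, $n\ge2$, are given by one primitive matrix $A(u,v)=|E(u,v)|$ with Perron eigenvalue $\Lambda>1$. We give its path space the metric $e^{-k}$, where $k$ is the length of the longest common initial segment. This metric is bi-H\"older equivalent to the $q$-metric of the diagram telescoped to the levels $q,q^2,q^3,\dots$

In the stationary case $\Tt$ has a unique invariant probability measure $\mu$. A cylinder ending at the vertex $v$ of level $k$ has measure $\Lambda^{-k}\xi_v$, where $A\xi=\Lambda\xi$. We call these numbers the \emph{measures of level $k$}. The group they generate, over all $k$, is the \emph{module} $G(\Bb)$.

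\subsection{Substitution tilings}\label{ssect-subst}

A \emph{substitution tiling} will mean an aperiodic tiling with finite local complexity generated by a primitive substitution $\omega$ with inflation factor $\lambda>1$, as in \cite{JS}. We use the following known facts.
\begin{itemize}
\item The tiling is linearly repetitive. The map $\omega:\Omega\to\Omega$ is bijective, and the supertile containing a tile is determined by a patch of fixed radius around that tile \cite{Sol}.
\item Let $\Bb_\omega$ be the stationary diagram whose vertices are the collared prototiles, with one root edge for each, and whose other edges are the occurrences of a collared tile in a substituted one. Recording the supertiles which contain the origin is a homeomorphism from $\Xi$ onto its path space. Under this map $\Tt\subset\Rr_\Xi$, and two translates whose origins lie in a common supertile are tail equivalent \cite{Kel,JS}.
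\end{itemize}
Here $\Lambda=\lambda^d$. Because of the collars, $x[k]$ determines the patch of radius $c\lambda^k$ at the origin, for some $c>0$. By iterating the first fact, $x[k]$ is determined by the patch of radius $C\lambda^k$. So this identification is bi-H\"older.

\section{Absorption with finite delay}

Throughout this section $q\ge2$ is fixed, and $\Bb$ is a diagram with path space $X$ and tail relation $\Tt$.

\begin{defini}
A closed set $Z\subset X$ is \emph{sparse} if there are $\varepsilon,b>0$ such that, for all $n\ge1$, $u\in V_{n-1}$ and $v\in V_n$,
\begin{equation}\label{eq-sparse}
|E_n|\le e^{bq^n},\qquad |E(u,v)|\ \ge\ 2\max\bigl(|Z_n(v)|,2\bigr)+3e^{\varepsilon q^n}.
\end{equation}
A \emph{tail code} for an equivalence relation $\Rr$ on $Z$ is a controlled injection $\varphi:Z\to\prod_{n\ge1}A_n$, with $|A_n|\le e^{bq^n}$ for some $b$, such that $(z,z')\in\Rr$ if and only if $\varphi(z)_n=\varphi(z')_n$ for all large $n$.
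\end{defini}

\begin{hypo}\label{hyp}
The set $Z$ is non-empty and sparse, $\Rr$ is an equivalence relation on $X$ with $\Rr=\Tt\vee\Rr|_Z$, and $\Rr|_Z$ has a tail code $\varphi$.
\end{hypo}

We use the same $b$ for $Z$ and for $\varphi$.

\subsection{Spare copies}

\begin{lemma}\label{lem-copies}
Under Hypothesis \ref{hyp} there are a closed set $W\supset Z$ and a controlled homeomorphism $f:W\to W$ which carries $\Rr|_W$ onto $\Tt|_W$, such that
\begin{equation}\label{eq-room}
|E(u,v)|\ge2|W_n(v)|+1\qquad(n\ge1,\ u\in V_{n-1},\ v\in V_n).
\end{equation}
\end{lemma}

\begin{proof}
Pick vertices $s_n\in V_n$. By \eqref{eq-sparse} there is a set $L_n\subset E(s_{n-1},s_n)$ of $\lfloor e^{\varepsilon q^n}\rfloor$ edges, none of which is used by a path of $Z$. Pick $o_n\in L_n$, and put $o=(o_n)\in X$. Choose an integer $c\ge1$ so large that
\begin{equation}\label{eq-c}
1+n\exp\bigl(2bq^{n-c-1}\bigr)\le e^{\varepsilon q^n}\qquad\text{for all }n\ge c+2 .
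\end{equation}
For $i\ge1$ let $\psi_i=\varphi$ if $i$ is odd, and let $\psi_i$ be the inclusion $Z\subset\prod E_n$ if $i$ is even.

Consider the pairs $(i,a)$ where $1\le i<n-c$ and $a$ is a possible letter of $\psi_i$ in position $n-c-i$. By \eqref{eq-c} we can assign to them distinct edges $e_n(i,a)\in L_n\setminus\{o_n\}$. Define $\iota_i:Z\to X$ by
\[
\iota_i(z)_n=\begin{cases}o_n&\text{if } n\le c+i,\\ e_n\bigl(i,\psi_i(z)_{n-c-i}\bigr)&\text{if } n>c+i,\end{cases}
\]
and let $\iota_0$ be the inclusion of $Z$. The sets $\iota_i(Z)$ converge to $o$, so
\[
W=\{o\}\cup\bigcup_{i\ge0}\iota_i(Z)
\]
is closed. The paths of $W\setminus Z$ have only one initial segment of length $n$ if $n\le c+1$. Otherwise their number is at most the left-hand side of \eqref{eq-c}. Hence $|W_n(v)|\le|Z_n(v)|+e^{\varepsilon q^n}$, which gives \eqref{eq-room}.

No tail class meets two of the sets $\{o\},\iota_0(Z),\iota_1(Z),\dots$ A tail class which misses $Z$ is an $\Rr$-class. So no $\Rr$-class meets two of these sets either, and the relations pull back to $Z$ as follows:
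\[
\iota_i^*\Rr=\begin{cases}\Rr|_Z& i=0\text{ or $i$ odd},\\ \Tt|_Z& i\ge2\text{ even},\end{cases}
\qquad
\iota_i^*\Tt=\begin{cases}\Rr|_Z& i\text{ odd},\\ \Tt|_Z& i\ge0\text{ even}.\end{cases}
\]
Let $\pi$ be the permutation of the indices with $\pi(0)=1$, $\pi(i)=i+2$ for odd $i$, and $\pi(i)=i-2$ for even $i\ge2$. Put $f(o)=o$ and $f(\iota_i(z))=\iota_{\pi(i)}(z)$. This is a bijection of $W$ carrying $\Rr|_W$ onto $\Tt|_W$.

Let $D$ be a delay for $\varphi$ and its inverse, and suppose that we know the first $n+c+D+3$ edges of $w\in W$. If they agree with those of $o$, then $w=o$ or $w\in\iota_i(Z)$ with $i\ge n+3$, and so $f(w)[n]=o[n]$. Otherwise we know the index $i$ with $w=\iota_i(z)$. If $i=0$ we know $\varphi(z)[n]$. If $i\ge1$ we know the first $n+D+3-i$ letters of $\psi_i(z)$. In both cases we know $f(w)[n]$. The same argument applies to $f^{-1}$, the delay of $\varphi^{-1}$ being used for $i=1$.
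\end{proof}

\subsection{Splitting the diagram}

\begin{lemma}\label{lem-split}
Let $W\subset X$ be a non-empty closed set satisfying \eqref{eq-room}. There is a diagram $\Bb'$, with the same finite and infinite rooted paths as $\Bb$ and with tail relation $\Ss\subset\Tt$, such that:
\begin{enumerate}[(i)]
\item any two vertices of $\Bb'$ in consecutive levels are joined by an edge;
\item distinct elements of $W_n$ end at distinct vertices of $\Bb'$;
\item $\Tt=\Ss\vee\Tt|_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices of $\Bb'$ will be called \emph{states}. The states of level $n\ge1$ are the elements of $V_n\sqcup W_n$. The root is regarded as the empty path in $W_0$. Each state lies over a vertex of $\Bb$: itself, or its endpoint.

For each $u\in V_{n-1}$ and each state $\tau$ over $v\in V_n$, choose a \emph{reset edge} $e(u,\tau)\in E(u,v)$. By \eqref{eq-room} these edges can be taken distinct and unused by the paths of $W$. Fix a total order on each $W_n$.

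Let $\sigma$ be a state over $u\in V_{n-1}$, and let $e\in E(u,v)$. We define a state $\delta(\sigma,e)$ over $v$.
\begin{itemize}
\item If $e=e(u,\tau)$, then $\delta(\sigma,e)=\tau$.
\item If $e$ is not a reset edge and no path of $W_n$ ends with $e$, then $\delta(\sigma,e)=v$.
\item Otherwise put $p=\sigma e$ if $\sigma\in W_{n-1}$, and $p=e$ if not. Among the paths of $W_n$ having the longest common final segment with $p$, let $\delta(\sigma,e)$ be the first.
\end{itemize}
The diagram $\Bb'$ has one edge $(\sigma,e)$ from $\sigma$ to $\delta(\sigma,e)$ for each such pair. Every rooted path $x$ of $\Bb$ lifts uniquely. Write $\sigma_n(x)$ for its state at level $n$. The reset edges give (i). For $w\in W$, induction gives $\sigma_n(w)=w[n]$, which proves (ii).

For (iii), let $x_n=y_n$ for all $n>N$. We show that either $(x,y)\in\Ss$, or both $x$ and $y$ are $\Ss$-equivalent to points of $W$. If their states agree at one level $n\ge N$, they agree from then on. So we may assume that no $x_n$ with $n>N$ is a reset edge.

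For $n\ge N$, let $k_n$ be the least $k\in[N,n]$ such that $x_{k+1}\cdots x_n$ is empty or is a final segment of a path of $W_n$. The sequence $(k_n)$ is non-decreasing. By induction on $n$, whenever $k_n<n$ the state $\sigma_n(x)$ belongs to $W_n$ and ends with $x_{k_n+1}\cdots x_n$. Indeed, the path $p$ used at step $n$ ends with $x_{k_{n-1}+1}\cdots x_n$, and $k_n\ge k_{n-1}$. The same holds for $y$.

Suppose that $k_n>k_{n-1}$ for some $n>N$. If $k_n=n$, both states are the endpoint of $x_n$. If $k_n<n$, then $p$ ends with $x_{k_n}\cdots x_n$, and no path of $W_n$ does. Both states are then the first path of $W_n$ ending with $x_{k_n+1}\cdots x_n$. In either case $(x,y)\in\Ss$.

Otherwise $k_n=N$ for all $n$, and for $n>N$ we have $\sigma_n(x)=p_nx_{N+1}\cdots x_n$ with $p_n$ a rooted path of length $N$. If $p_nx_{N+1}\cdots x_{n+1}\in W_{n+1}$, then $p_{n+1}=p_n$. If not, the value $p_n$ never occurs again. There are finitely many possible values, so $p_n$ is eventually equal to some $p$. As $W$ is closed, $w=p\,x_{N+1}x_{N+2}\cdots$ lies in $W$, and $(x,w)\in\Ss$. The same argument applies to $y$.
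\end{proof}

\subsection{Extending a homeomorphism}

\begin{lemma}\label{lem-extend}
Suppose that $\Bb'$ and $W$ satisfy (i) and (ii) of Lemma \ref{lem-split}. Then every controlled homeomorphism $f$ of $W$ extends to a controlled homeomorphism of $X$ which carries $\Ss$ onto $\Ss$.
\end{lemma}

\begin{proof}
We work in $\Bb'$. Let $D\ge1$ be a delay for $f$ and $f^{-1}$. By (i), we can fix a connecting path for each pair of vertices at levels $jD$ and $(j+1)D$. For $w\in W$, let $\gamma(w)$ be the infinite path which
\begin{itemize}
\item passes through the vertices of $w$ at the levels $0,2D,4D,\dots$,
\item passes through the vertices of $f(w)$ at the levels $D,3D,5D,\dots$,
\item follows the connecting paths in between.
\end{itemize}

The segments of $w$ and of $\gamma(w)$ between the levels $2kD$ and $(2k+2)D$ have the same endpoints. Both are determined by $w[(2k+2)D]$, since this determines $f(w)[(2k+1)D]$. By (ii), both are therefore determined by their final vertex. Exchange these two segments, for every $w\in W$, and fix all other segments. Exchanges with different final vertices are disjoint, so this defines an involution of the set of segments which preserves endpoints.

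Doing so for all $k$ at once gives an involution $g_1$ of $X$. It has delay $2D$, it preserves $\Ss$, and $g_1(w)=\gamma(w)$ for $w\in W$.

Now cut at the levels $0,D,3D,5D,\dots$ instead, and use the delay of $f^{-1}$. This gives an involution $g_2$ of $X$, of delay $2D$ and preserving $\Ss$, with $g_2(f(w))=\gamma(w)$. The map $g_2\circ g_1$ is the required extension.
\end{proof}

\subsection{The absorption theorem}

\begin{theo}\label{thm-absorb}
Under Hypothesis \ref{hyp} there is a controlled homeomorphism of $X$ which carries $\Rr$ onto $\Tt$.
\end{theo}

\begin{proof}
Take $W$ and $f$ from Lemma \ref{lem-copies}, and $\Ss$ from Lemma \ref{lem-split}. Since $\Rr=\Tt\vee\Rr|_Z$ and $Z\subset W$, we have
\[
\Rr=\Ss\vee\Rr|_W,\qquad \Tt=\Ss\vee\Tt|_W .
\]
The extension of $f$ given by Lemma \ref{lem-extend} preserves $\Ss$ and carries $\Rr|_W$ onto $\Tt|_W$.
\end{proof}

If $Z$ is empty then $\Rr=\Tt$, so we need not check non-emptiness in applications.

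\begin{coro}\label{cor-vershik}
If $X$ has a sparse subset, then some controlled homeomorphism of $X$ has the tail classes as its orbits.
\end{coro}

\begin{proof}
Pick $s_n\in V_n$. Order the edges into each vertex of level $n$ so that the least and the greatest both start at $s_{n-1}$. There is then one minimal path $x^-$ and one maximal path $x^+$, and they have no edge in common. The Vershik map is a homeomorphism whose orbit relation $\Rr$ is generated by $\Tt$ and the pair $(x^+,x^-)$ \cite{HPS}.

This map has delay $1$. Indeed, if $x[n+1]$ has a non-maximal edge, it determines the first $n+1$ edges of the successor of $x$. If not, the successor begins with $n+1$ minimal edges, hence with $x^-[n]$. The same holds for the inverse.

By \eqref{eq-sparse}, the set $Z=\{x^-,x^+\}$ is sparse. The sequences $(0,0,0,\dots)$ and $(1,0,0,\dots)$ form a tail code for $\Rr|_Z$. Conjugate the Vershik map by the homeomorphism of Theorem \ref{thm-absorb}.
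\end{proof}

\section{The equivalence relation of a tiling}

In this section the tiling is polynomially repetitive. The constants $C,c,\kappa_1,\kappa_2$ depend only on the tiling.

\subsection{Markers}

\begin{lemma}\label{lem-markers}
Let $K=201^d$. For each $r\ge2$ there is a translation equivariant rule which selects some punctures of each tiling, called \emph{markers}, and gives each of them one of $K$ colours, so that:
\begin{enumerate}[(i)]
\item distinct markers are at distance at least $r$, and every puncture is at distance less than $r$ from a marker;
\item distinct markers of the same colour are at distance more than $100r$;
\item the $r^{\kappa_1}$-patch at a puncture determines whether it is a marker, and its colour.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R=(100r)^\kappa$. Suppose that two punctures $p$ and $p+a$ of $T$ have the same $R$-patch, with $|a|\le100r$. Let $t$ be any tile of $T$. The $100r$-patch at its puncture also occurs at the puncture of a tile $t'$, with that puncture in $B(p,R)$. Then $t'+a\in T$, hence $t+a\in T$. So $a$ is a period, and $a=0$.

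List the $R$-patches, and treat the punctures in the order of their $R$-patches. Make a puncture a marker if no earlier marker is at distance less than $r$. Give it the least colour not used by an earlier marker within distance $100r$. By the first paragraph, punctures treated at the same time do not interfere. A ball of radius $100r$ contains at most $K$ markers, so $K$ colours suffice.

The outcome at a puncture depends only on the $R$-patches within distance $100r$ times the length of the list. That length is polynomial in $r$, which gives (iii).
\end{proof}

Put $r_n=\exp(q^n)$ for $n\ge0$, where $q$ is large enough that $r_n\ge100\,r_{n-1}$. Let $M_0$ be the set of all punctures. For $n\ge1$ let $M_n$ be the set of markers for $r=r_n$.

\subsection{The diagram}

The \emph{parent} of a point of $M_{n-1}$ is the nearest point of $M_n$, ties being broken by the lexicographic order of $\RM^d$. Let $a_n(p)\in M_n$ be the $n$-th ancestor of the puncture $p$, with $a_0(p)=p$. Then $|a_n(p)-p|\le2r_n$.

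Put $R_n=r_n^{\kappa_2}$. We choose $\kappa_2$, independently of $q$, so large that $R_n\ge r_n^{\kappa_1}+R_{n-1}+20r_n$. The $R_n$-patch at a point of $M_n$ then determines its Voronoi cell in $M_n$, its children, and their $R_{n-1}$-patches.

Let $V_n$ be the set of $R_n$-patches at points of $M_n$. An edge into $v\in V_n$ is a child of the centre of $v$. Its source is the $R_{n-1}$-patch at that child, or the root if $n=1$. This defines a diagram $\Bb$. The ancestors of the origin define a map $\Xi\to X$.

\begin{proposi}\label{prop-diagram}
For $q$ large, this map is a bi-H\"older homeomorphism onto $X$ with its $q$-metric. Under this identification $\Rr_\Xi=\Tt\vee\Rr_\Xi|_Z$ for a sparse set $Z$.
\end{proposi}

\begin{proof}
The segment $x[n]$ gives $a_n(0)$ and the $R_n$-patch there, hence the $r_n$-patch at $0$. Conversely, it is determined by the $2R_n$-patch at $0$. Every finite rooted path is realized: take an occurrence of its final vertex and descend along the path. The first assertion follows.

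If two tilings have the same edges from level $N$ on, then their translates by $-a_N(0)$ agree on arbitrarily large balls. So $\Tt\subset\Rr_\Xi$. If $a_n(p)=a_n(0)$ for some $n$, then $T$ and $T-p$ are tail equivalent.

Let $Z$ be the set of tilings in $\Xi$ with a puncture $p$ such that $|p|\le1$ and $a_n(p)\ne a_n(0)$ for all $n$. It is closed. Any two punctures are joined by a chain of punctures with steps of length at most $1$. Each step gives a pair in $\Tt$ or a pair in $Z\times Z$. Hence $\Rr_\Xi=\Tt\vee\Rr_\Xi|_Z$.

The Voronoi cell of $m\in M_n$ is convex, contains $B(m,r_n/2)$, and lies in $B(m,2r_n)$. For a tiling of $Z$, with $p$ as above, $a_{n-1}(0)$ lies in the cell of $a_n(0)$, and $a_{n-1}(p)$ is not in the interior of that cell. So the origin is within $3r_{n-1}$ of its boundary. A path ending at $v$ is determined by the position of the origin in $v$. Therefore
\[
|Z_n(v)|\le Cr_n^{d-1}r_{n-1}.
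\]
On the other hand, each $u\in V_{n-1}$ occurs in every ball of radius $R_{n-1}^\kappa$, so
\[
|E(u,v)|\ge c\,\bigl(r_n/R_{n-1}^{\kappa}\bigr)^d .
\]
Since $r_{n-1}=r_n^{1/q}$, for large $q$ we get $|Z_n(v)|\le Cr_n^{d-3/4}$ and $|E(u,v)|\ge c\,r_n^{d-1/4}$. Also $|E_n|$ is bounded by a power of $r_n$. As $r_n\ge e^q$, \eqref{eq-sparse} holds with $\varepsilon=1/2$ when $q$ is large.
\end{proof}

\subsection{The tail code}

The next construction is a quantitative form of the method of \cite{GJ,CJMST}: boundaries of the same colour are kept apart at all scales.

\begin{proposi}\label{prop-code}
For $q$ large there is a map $\varphi=(\varphi_n)_{n\ge1}$ on $\Xi$ such that:
\begin{enumerate}[(i)]
\item $\varphi_n(T)$ is determined by the $R_n$-patch of $T$ at $0$;
\item $\varphi_1(T),\dots,\varphi_n(T)$ determine the $r_n$-patch of $T$ at $0$;
\item $(T,T')\in\Rr_\Xi$ if and only if $\varphi_n(T)=\varphi_n(T')$ for all large $n$.
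\end{enumerate}
\end{proposi}

\begin{proof}
By induction on $n\ge1$ we attach to each $m\in M_n$ a compact set $U_n(m)$, of the same colour as $m$, with
\[
B(m,2r_n)\subset U_n(m)\subset B(m,3r_n).
\]
Start from $B(m,2r_n)$. For $k=n-1,\dots,1$ in turn, add the closed $1$-neighbourhood of every $U_k(m')$ of that colour which lies at distance at most $r_k$ from the set obtained before this step. The points added at step $k$ are within $8r_k$ of that set. This proves the upper inclusion.

Let $k<n$, and let $U_k(m')$ have the colour of $U_n(m)$. If it was added, its $1$-neighbourhood lies in $U_n(m)$. If not, it is at distance more than $r_k$ from the set obtained after step $k$, by Lemma \ref{lem-markers}(ii). The later steps reduce this distance by at most $9r_{k-1}$, so it stays greater than $1$. In both cases, a segment of length at most $1$ which meets $U_k(m')$ is contained in $U_n(m)$ or disjoint from it.

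Say that a set \emph{cuts} a segment if the segment meets both the set and its complement. We have shown that, for each colour, the sets of that colour which cut a given segment of length at most $1$ all have the same level. Hence any segment is cut at only finitely many levels.

The sets $U_n(m)$ cover $\RM^d$, and those of one colour are disjoint. For $y\in\RM^d$ let $m_n(y)$ be the marker $m\in M_n$ of least colour with $y\in U_n(m)$. By the previous paragraph,
\begin{equation}\label{eq-eventual}
\text{for all } y,y'\in\RM^d,\quad m_n(y)=m_n(y')\ \text{ for all large } n .
\end{equation}
Put $m_0(0)=0$ and
\[
\varphi_n(T)=\bigl(\text{the $10r_n$-patch at }m_n(0),\ \ m_n(0)-m_{n-1}(0)\bigr).
\]
Only markers of levels at most $n$ within $10r_n$ of the origin are used to find $m_n(0)$, and $|m_n(0)|\le3r_n$. This gives (i). The first $n$ letters give $m_n(0)$ and the $10r_n$-patch there, hence (ii).

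If $T'$ is a translate of $T$, their letters eventually agree by \eqref{eq-eventual}. Conversely, if the letters agree for $n\ge N$, the translates of the two tilings by $-m_N(0)$ agree on $B(0,4r_n)$ for all $n\ge N$. So these translates are equal.
\end{proof}

\begin{theo}\label{thm-general}
For an aperiodic polynomially repetitive tiling, $\Rr_\Xi$ is bi-H\"older orbit equivalent to the tail relation of a Bratteli diagram with a $q$-metric. It is also the orbit relation of a bi-H\"older homeomorphism of $\Xi$.
\end{theo}

\begin{proof}
Fix a large $q$, and identify $\Xi$ with $X$ by Proposition \ref{prop-diagram}. There is $D$ with $r_{n+D}\ge2R_n$ for all $n$, so the map $\varphi$ of Proposition \ref{prop-code} is controlled. Its $n$-th letter takes at most $e^{bq^n}$ values for some $b$, since the number of $R_n$-patches is polynomial in $r_n$. So $\varphi$ restricts to a tail code for $\Rr_\Xi|_Z$. Apply Theorem \ref{thm-absorb} and Corollary \ref{cor-vershik}.
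\end{proof}

\section{Classification of substitution tilings}

\subsection{Removing the borders}

\begin{proposi}\label{prop-own}
For a substitution tiling, $\Rr_\Xi$ is bi-H\"older orbit equivalent to the tail relation of $\Bb_\omega$.
\end{proposi}

\begin{proof}
Let $Z$ be the closed set of tilings whose tile at the origin meets the boundary of every supertile containing it. Two touching tiles either lie in a common supertile, or define two points of $Z$. Hence $\Rr_\Xi=\Tt\vee\Rr_\Xi|_Z$.

Choose $\ell$ so that each supertile of order $\ell$ contains a tile which misses its boundary. Such tiles fill a fraction at least $\rho>0$ of its volume. By induction, the tiles meeting the boundary of a supertile of order $j\ell$ fill a fraction at most $(1-\rho)^j$ of its volume. So a supertile of order $k$ has at most $C\theta^k$ such tiles, for some $1<\theta<\Lambda$.

Telescope $\Bb_\omega$ to the levels $q^n$, $n\ge1$. Then $|Z_n(v)|\le C\theta^{q^n}$ and $|E_n|\le C\Lambda^{q^n}$. By primitivity, $|E(u,v)|\ge c\Lambda^{q^n-q^{n-1}}$ for $q$ large. Thus $Z$ is sparse for $q$ large.

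By Section \ref{ssect-subst}, the $n$-th level now corresponds to patches of radius comparable to $\lambda^{q^n}$. So the map of Proposition \ref{prop-code}, for the same $q$, restricts to a tail code for $\Rr_\Xi|_Z$. Theorem \ref{thm-absorb} applies.
\end{proof}

In particular $\Rr_\Xi$ has an invariant probability measure. It is invariant under $\Tt$, so it equals $\mu$. Hence the frequency module of the tiling is $G(\Bb_\omega)$.

\subsection{Arithmetic of the module}

Let $\Bb$ be stationary. An integer row vector $\av$ \emph{at level $k$} has measure $\mu(\av)=\Lambda^{-k}\av\xi$, and its \emph{image} at level $k+j$ is $\av A^j$. Let $\eta$ be the positive left Perron eigenvector with $\eta\xi=1$. There is $1<\theta<\Lambda$ such that
\begin{equation}\label{eq-PF}
\av A^j=\Lambda^{k+j}\mu(\av)\,\eta+O\bigl(\|\av\|\,\theta^j\bigr).
\end{equation}
The group $L=\sum_v\ZM\xi_v$ is a lattice of full rank in the field $\QM(\Lambda)$. It satisfies $\Lambda L\subset L$ and $G(\Bb)=\bigcup_k\Lambda^{-k}L$.

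\begin{lemma}\label{lem-arith}
Let $\Bb$ and $\Bb'$ be stationary diagrams with the same module $G$. There is an integer $C$ such that:
\begin{enumerate}[(i)]
\item if $t\ge1$ and $\av$ is a vector at a level $k\le t$ of $\Bb$, with $\|\av\|\le e^t$ and $\mu(\av)\ge e^{-t}$, then its images at all levels $\ge Ct$ have positive entries;
\item each measure of level $k$ of $\Bb'$ is the measure of a non-negative vector at level $Ck$ of $\Bb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq-PF}.

For (ii), note that $\QM(\Lambda)=\QM G=\QM(\Lambda')$, and that $G$ is stable under $\Lambda^{\pm1}$ and $\Lambda'^{\pm1}$. Let $M$ be the $\ZM[\Lambda,\Lambda']$-module generated by $L+L'$. It is a finitely generated subgroup of $G$, because $\Lambda$ and $\Lambda'$ are algebraic integers. So there is $s\ge1$ such that $M$ and $\Lambda'^{-1}M$ lie in $\Lambda^{-s}L\subset\Lambda^{-s}M$. By induction,
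\[
\Lambda'^{-k}M\subset\Lambda^{-sk}M\subset\Lambda^{-s(k+1)}L .
\]
Let $g=\Lambda'^{-k}\xi'_v$. Then $\Lambda^{s(k+1)}g$ lies in $L$, and all its Galois conjugates have modulus at most $e^{O(k)}$. So its coordinates in a fixed basis of $L$ are at most $e^{O(k)}$ in modulus. Thus $g$ is the measure of an integer vector at level $s(k+1)$ of norm at most $e^{O(k)}$. Since $g\ge e^{-O(k)}$, part (i) applies.
\end{proof}

Call a stationary diagram \emph{reduced} if the numbers $\xi_v$ are linearly independent over $\QM$. The following lemma is classical; compare \cite{Han}.

\begin{lemma}\label{lem-reduced}
Every stationary diagram has the same module as a reduced one.
\end{lemma}

\begin{proof}
Let $\chi:L\otimes\RM\to\RM$ be the linear extension of the inclusion $L\subset\RM$. Multiplication by $\Lambda$ on $L\otimes\RM$ has a dominant eigenvector $w$ with $\chi(w)=1$. This vector lies in no rational hyperplane, since $\QM(\Lambda)$ is a field.

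Take a rational simplicial cone whose non-zero points satisfy $\chi>0$ and whose interior contains $w$. Subdivide it into cones generated by bases of $L$ \cite[Section 2.6]{Ful}. One of these cones contains $w$ in its interior. Let $(\beta_i)$ be its basis; then $\beta_i>0$.

For $p$ large, $\Lambda^p\beta_i=\sum_jA^\circ(i,j)\beta_j$ and $\Lambda^p=\sum_ih_i\beta_i$ with positive integers $A^\circ(i,j)$ and $h_i$. Take the diagram with matrix $A^\circ$ and with $h_i$ edges from the root to $i$. Its measures of level $k$ are the $\Lambda^{-pk}\beta_i$.
\end{proof}

\subsection{Removing the infinitesimals}

Following the strategy of \cite{Put}, we compare a diagram with a reduced one by absorption. The labelling below is of the kind used for resolving maps between shifts of finite type \cite{Ash}.

\begin{proposi}\label{prop-AF}
Stationary diagrams with the same module have bi-H\"older orbit equivalent tail relations.
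\end{proposi}

\begin{proof}
By Lemma \ref{lem-reduced} it is enough to compare $\Bb$ with a reduced diagram $\Bb^\circ$ having the same module. Let $C$ satisfy Lemma \ref{lem-arith} for both orders of this pair. Let $\beta_{n,i}$ be the measures of level $Cq^n$ of $\Bb^\circ$, and telescope $\Bb^\circ$ to these levels. All implied constants below are independent of $n$ and $q$.

\emph{Cutting the cylinders of $\Bb$.}
Let $u$ be a vertex of level $q^n$ of $\Bb$. By Lemma \ref{lem-arith}(ii), its measure is a sum $\sum_{j}\beta_{n,i(u,j)}$, with repetitions allowed. There are at most $e^{O(q^n)}$ terms. Each term is the measure of a non-negative vector of $\Bb$, of norm at most $e^{O(q^n)}$, at a common level $O(q^n)$.

Change one of these vectors so that their sum becomes exactly the image of the basis vector $u$. This does not change its measure. By Lemma \ref{lem-arith}(i), all the vectors have non-negative images at a level $C_1q^n$, where $C_1$ is independent of $q$.

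Take $q\ge C_1$. We can then partition the paths from $u$ to level $q^{n+1}$ into sets $P(\sigma)$, $\sigma=(u,j)$, whose endpoints are counted by the images of these vectors. Call $i(\sigma)=i(u,j)$ the \emph{index} of $\sigma$. By \eqref{eq-PF}, the number of paths of $P(\sigma)$ ending at $u'$ is
\begin{equation}\label{eq-count}
N(\sigma,u')=\Lambda^{q^{n+1}}\beta_{n,i(\sigma)}\,\eta_{u'}+O\bigl(e^{O(q^n)}\theta^{q^{n+1}}\bigr).
\end{equation}
For the root, let $P$ be the set of all rooted paths of length $q$.

Let $\Bb_1$ be the diagram whose vertices of level $n\ge1$ are the pairs $\sigma$. Its edges from $\sigma$ to $(u',j')$ are the paths of $P(\sigma)$ ending at $u'$. Its path space is that of $\Bb$, with the same tail relation $\Tt$. The first $n$ edges in $\Bb_1$ determine $q^n$ edges in $\Bb$, and are determined by $q^{n+1}$ of them. So the identification is bi-H\"older for the $q$-metric. A cylinder ending at $\sigma$ has measure $\beta_{n,i(\sigma)}$.

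\emph{Labelling by $\Bb^\circ$.}
The $\beta_{n+1,i'}$ are rationally independent. Hence the number of edges from $\sigma$ to vertices of index $i'$ equals the number of edges from $i(\sigma)$ to $i'$ in $\Bb^\circ$. The same holds at the root. So we can label the edges leaving $\sigma$ bijectively by the edges leaving $i(\sigma)$, respecting indices.

We choose the labels as follows. Number the paths of $P(\sigma)$ ending at $u'$. Call the $s$-th edge from $\sigma$ to $(u',j')$ \emph{good} if $s\le N(\tau,u')$ for every vertex $\tau$ with the level and index of $\sigma$. Otherwise call it \emph{bad}. Give each good edge a label which depends only on the level and on $(i(\sigma),s,u',j')$. Give the remaining labels to the bad edges.

The labels identify the path spaces of $\Bb_1$ and $\Bb^\circ$, with delay $0$ in both directions. The tail relation $\Tt^\circ$ of $\Bb^\circ$ then contains $\Tt$, and the labels are a tail code for it.

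Suppose that two paths have the same labels from some level on. If one of them then uses a good edge, they reach the same vertex and coincide afterwards. So paths which are equivalent for $\Tt^\circ$ but not for $\Tt$ have only finitely many good edges.

\emph{Absorption.}
Select one incoming edge at each vertex of $\Bb_1$ other than the root. Let $Z$ be the closed set of paths all of whose edges are bad or selected. Every path with finitely many good edges is tail equivalent to a path of $Z$. Hence $\Tt^\circ=\Tt\vee\Tt^\circ|_Z$.

The diagram $\Bb_1$ has at most $e^{O(q^n)}$ rooted paths of length $n$. The main term in \eqref{eq-count} depends on $\sigma$ only through its index, so the error term bounds the number of bad edges between two vertices. For vertices $\sigma,\sigma'$ of levels $n-1$ and $n$, and for $q$ large, we obtain
\[
|Z_n(\sigma')|\le e^{O(q^{n-1})}\theta^{q^n},\qquad
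|E(\sigma,\sigma')|\ge e^{-O(q^{n-1})}\Lambda^{q^n}.
\]
So $Z$ is sparse for $q$ large, and Theorem \ref{thm-absorb} carries $\Tt^\circ$ onto $\Tt$.
\end{proof}

\begin{theo}\label{thm-class}
For two substitution tilings, of $\RM^d$ and of $\RM^{d'}$, the following are equivalent:
\begin{enumerate}[(i)]
\item they have the same frequency module;
\item $\Rr_\Xi$ and $\Rr_{\Xi'}$ are bi-H\"older orbit equivalent;
\item $\Rr_\Xi$ and $\Rr_{\Xi'}$ are orbit equivalent.
\end{enumerate}
\end{theo}

\begin{proof}
Propositions \ref{prop-own} and \ref{prop-AF} show that (i) implies (ii), and (ii) clearly implies (iii). An orbit equivalence preserves the unique invariant probability measure and the clopen sets, so (iii) implies (i).
\end{proof}

The equivalence of (i) and (iii) is a case of \cite{GMPS10}. What is new is (ii).

\section{Finite automata}

In this section a \emph{system} is a stationary diagram together with one of two relations $\Rr$ on its path space: tail equivalence, or $\Rr_\Xi$ if the diagram is $\Bb_\omega$.

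In both cases there is a natural bijection $\omega$ of $X/\Rr$. For a tiling it is induced by the substitution. For tail equivalence it moves a tail one level deeper. Let $y$ be an infinite path with no root edge, and let $\langle y\rangle$ be the class of a root edge followed by $y$. Then the class of $x\in X$ satisfies
\begin{equation}\label{eq-shift}
[x]=\omega^{k-1}\langle x_{k+1}x_{k+2}\cdots\rangle\qquad(k\ge1).
\end{equation}

Let $F_m$ be the number of classes fixed by $\omega^m$. For tail equivalence, $F_m=\operatorname{tr}A^m$. For a tiling, $F_m$ is the number of fixed points of $\omega^m$ in $\Omega$. Indeed, if $\omega^m(T)=T+a$, then $T+b$ is fixed exactly when $a+\lambda^mb=b$. So $(F_m)$ encodes the zeta function of the substitution, which Anderson and Putnam \cite{AP} compute from cohomology.

\begin{defini}
A homeomorphism $h:X\to X'$ between path spaces of stationary diagrams is \emph{finite-state} if there are $p,p'\ge1$ and a finite directed graph with an initial state, such that:
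\begin{enumerate}[(i)]
\item each arrow is labelled by a block of $p$ edges of $\Bb$ and a block of $p'$ edges of $\Bb'$;
\item the labels of the infinite walks from the initial state are exactly the pairs $(x,h(x))$.
\end{enumerate}
\end{defini}

\begin{theo}\label{thm-automata}
If two systems admit a finite-state orbit equivalence, then there are $k,k'\ge1$ such that $F_{km}=F'_{k'm}$ for all $m\ge1$.
\end{theo}

\begin{proof}
Let $H:X/\Rr\to X'/\Rr'$ be the bijection induced by the equivalence $h$. The set of states reached from the initial state in exactly $n$ steps is eventually periodic in $n$. Let $N$ be a period.

Take $x\in X$, a walk labelled $(x,h(x))$, and a large $n$. Replace the first $n$ steps of this walk by $n+N$ steps leading to the same state. The new walk is labelled by a pair $(\tilde x,h(\tilde x))$. By \eqref{eq-shift},
\[
[\tilde x]=\omega^{pN}[x],\qquad [h(\tilde x)]=\omega'^{\,p'N}[h(x)].
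\]
So $H$ conjugates $\omega^{pN}$ to $\omega'^{\,p'N}$. Take $k=pN$ and $k'=p'N$.
\end{proof}

Let $\Xi_d$ be the transversal of the product of $d$ copies of the Fibonacci tiling, which is generated by $a\mapsto ab$, $b\mapsto a$. This product is a substitution tiling of $\RM^d$ whose inflation factor is the golden mean $\tau$.

\begin{coro}\label{cor-fibo}
The relations $\Rr_{\Xi_d}$, $d\ge1$, are all bi-H\"older orbit equivalent. No two of them admit a finite-state orbit equivalence, and none of them admits one with the tail relation of a stationary diagram.
\end{coro}

\begin{proof}
The frequency module of the Fibonacci tiling is the ring $\ZM[\tau]$. So that of $\Xi_d$ is also $\ZM[\tau]$, and Theorem \ref{thm-class} gives the first assertion.

Let $d=1$ and let $m$ be even. There are $\tau^m+\tau^{-m}$ occurrences of a letter in its own image under $\omega^m$. Three are at an end: both ends of $\omega^m(a)$, and the right end of $\omega^m(b)$. The others correspond bijectively to the fixed tilings whose origin is interior to a tile. There are two fixed tilings with a vertex at the origin, generated by $a.a$ and $b.a$. So $F_m=\tau^m+\tau^{-m}-1$. Taking products, in dimension $d$ and for even $m$,
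\[
F_m=(\tau^m+\tau^{-m}-1)^d=\tau^{dm}-d\,\tau^{(d-1)m}+\cdots
\]
A finite linear combination of geometric sequences with distinct non-zero ratios determines these ratios and their coefficients. Along the multiples of any even integer, the second largest ratio here has coefficient $-d$. This coefficient determines $d$. For a sequence $\operatorname{tr}A^{km}$, all coefficients are multiplicities of eigenvalues, so they are positive. Theorem \ref{thm-automata} gives the remaining assertions.
\end{proof}

\end{document}
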